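\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Obstructions to fatness from the volume\\ of the flag bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fat bundles were introduced by Weinstein \cite{we} as a step toward
understanding positive curvature. They are the Riemannian submersions
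with totally geodesic fibers in which every plane spanned by a vertical
and a horizontal vector is positively curved, and their study reduces to
that of principal connections.

Let $G\to P\to B^{2m}$ be a principal bundle over a closed connected
manifold, where $G$ is compact and its Lie algebra $\fg$ carries an
invariant inner product. Fix a connection $\theta$, with horizontal
distribution $\h$ and curvature $\Omega$. A vector $y\in\fg$ is
{\it fat} if $\Omega_y=\la\Omega,y\ra$ is everywhere nondegenerate on
$\h$, and $\theta$ is {\it fat} if all $y\neq0$ are. For connected $G$,
Weinstein attached to each fat vector a nonzero characteristic number,
defined by an integral over $G$. The main theorem of Florit and Ziller
\cite[Theorem 2.3]{fz} writes this obstruction in Chern and Pontrjagin
numbers for the classical groups. Our purpose is to give an elementary
proof of their theorem.

\medskip

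To state it, use the usual coordinates $y=(y_1,\dots,y_n)$ on the Lie
algebra $\ft$ of a maximal torus $T$. Put
$y^2=(y_1^2,\dots,y_n^2)$, and let $\sigma(y)=(\sigma_j(y))$ be the
sequence of elementary symmetric polynomials. Let $c=(c_j)$ and
$p=(p_j)$ be the Chern and Pontrjagin classes of $P$, and $e$ its Euler
class. These sequences equal $1$ for $j=0$ and vanish for $j<0$ and
$j>n$. Let $K'_k$ be the set of integer sequences
$n\geq\lambda_1\geq\dots\geq\lambda_k\geq0$ with sum $k$. For a sequence
$z$, write $D_\lambda(z)=\det(z_{\lambda_i+j-i})_{1\leq i,j\leq k}$, and
define
$$
R_k^{\ell,\e}(y,z)=\sum_{\lambda\in K'_k}
\frac{\prod_{i=1}^{k}\big(\ell(n-\lambda_i+i-1)+\e\big)!}
     {\prod_{s=0}^{n+k-1}(\ell s+\e)!}\,
D_\lambda(\sigma(y^\ell))\,D_\lambda(z)
$$
for $\ell\in\{1,2\}$ and $\e\in\{0,1\}$. Empty products and determinants
are $1$, and $R_k^{\ell,\e}=0$ unless $k\in\N_0=\{0,1,2,\dots\}$.

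\begin{main}[Florit--Ziller]\label{t:main}
If $y\in\ft$ is fat, then the following class
$\Phi_y\in H^{2m}(B,\R)$ is nonzero:
\begin{enumerate}[a)]
\item For $G=T^n$, $\ \Phi_y=(\sum_i y_ic_i)^m$, where in this case
$c_1,\dots,c_n\in H^2(B,\R)$ are the Chern classes of the circle factors;
\item For $G=U(n)$ or $SU(n)$, $\ \Phi_y=R^{1,0}_m(y,c)$;
\item For $G=SO(2n+1)$, $O(2n+1)$ or $Sp(n)$,
$\ \Phi_y=R^{2,1}_{m/2}(y,p)$;
\item For $G=SO(2n)$, $\ \Phi_y=\Phi_y^++\Phi_y^-$, where
$$
\Phi_y^+=R^{2,0}_{m/2}(y,p),\qquad
\Phi_y^-=\sigma_n(y)\,e\,R^{2,1}_{(m-n)/2}(y,p);
$$
\item For $G=O(2n)$, $\ \Phi_y=\Phi_y^+$, provided that $\Omega_y^m$ and
$\Omega_{\bar y}^m$ give $\h$ the same orientation, where
$\bar y=(-y_1,y_2,\dots,y_n)$.
\end{enumerate}
\end{main}

In the notation of \cite{fz}, the coefficient in $R_k^{\ell,\e}$ is
$(\ell(n-\lambda+\rho_k)+\e)!/(\ell\rho_{n+k}+\e)!$. Its denominator does
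not depend on $\lambda$, and is omitted there except for $SO(2n)$.

The proviso in $(e)$ is a correction. It is absent from the statement in
the arXiv version of \cite{fz}, to which we refer throughout, but without
it the frame bundle of $\Sph^4$ is a counterexample. For $m$ even, the
standing assumption of \cite{fz}, it holds automatically if $\theta$ is
fat, if $n$ is odd, or if some $y_i$ vanishes. When it fails,
$\Phi_y^-$ takes the place of $\Phi^+_y$; see Remark~\ref{r:o2n}.

\medskip

The proof in \cite{fz} rests on Harish-Chandra's formula \cite{hc} for
$\int_Ge^{\la Ad_g(y),x\ra}dg$. The proofs of that formula collected in
\cite{mc} go through invariant differential operators, the heat equation,
localization, character theory or harmonic analysis. The resulting sum
over the Weyl group is then expanded in Schur functions, one group at a
time, and converted with the Jacobi--Trudi identity and an identity for
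conjugate partitions.

We instead compute the volume of the flag bundle $P/T$ with respect to
the form $d\la\theta,y\ra$ in two ways. By Fubini it is the Weinstein
invariant times the product of the positive roots, and so it is
antisymmetric in $y$. By the multinomial theorem its coefficients are the
integrals of the monomials in the Chern roots. These integrals are thus
antisymmetric in the exponents, and this, with one block triangular
determinant, gives the theorem. No integral over $G$ or $G/T$ has to be
evaluated. From outside we use only the basic Chern--Weil theorem and the
list of roots and Weyl symmetries of the classical groups.

Several ingredients have a history. The form $d\la\theta,y\ra$ is the
coupling form of Sternberg \cite{st} and Weinstein \cite{we}; see also
\cite{gls}. That the fiber integrals of its powers are averages over
adjoint orbits can be found in \cite{km} and \cite[Section 2]{gkt}. One
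could evaluate them with the push-forward formula of Borel and Hirzebruch
\cite[Theorem 20.3]{bh}, or by localization as in \cite{tu}. The idea of
antisymmetrizing comes from that formula, but we do not need the formula
itself, since the volume computation already supplies the antisymmetry.
The sorting of alternants by parity is as in \cite{fz}. Finally,
Lemma~\ref{l:det} is a form of the classical dual Jacobi--Trudi identity
\cite[I.(1.7) and I.(3.5)]{ma}, which we prove directly in the indexing
that the theorem requires.

\medskip

Section 1 fixes conventions and contains the determinant. Theorem
\ref{t:main} is proved in Section 2. In Section 3, which is not needed
for that proof, we give short derivations of the two theorems stated in
the introduction of \cite{fz}.

\section{Preliminaries}

For the unitary and symplectic groups, $y\in\ft$ stands for
$i\,\mathrm{diag}(y_1,\dots,y_n)$, with $\sigma_1(y)=0$ for $SU(n)$. For
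the orthogonal groups it stands for the block diagonal matrix with blocks
$y_jJ$, where $J$ is the rotation of $\R^2$ by a right angle. The inner
product on $\fg$ is chosen to be the standard one in these coordinates.

The Chern--Weil theorem \cite[Chapter XII]{kn} says that, for an
invariant polynomial $\phi$ on $\fg$, the form $\phi(\Omega)$ descends to
a closed form on $B$ whose class does not depend on the connection. The
classes $c_j$, $p_j$ and $e$ come from the polynomials that restrict on
$\ft$ to $\sigma_j(y)$, $\sigma_j(y^2)$ and $\sigma_n(y)$; for $T^n$ one
takes the coordinates $y_j$. As in \cite{fz} we drop the factor
$\pm1/2\pi$ in front of $\Omega$, which only rescales $\Phi_y$.

Let $G$ be connected, with Haar measure of mass one. The form
$\int_G\Omega^m_{Ad_g(y)}\,dg$ descends to $B$, because right translation
by $g$ pulls $\Omega_y$ back to $\Omega_{Ad_g(y)}$. For oriented $B$, the
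{\it Weinstein invariant} is
$$
w(y)=\int_B\int_G\Omega^m_{Ad_g(y)}\,dg .
$$
If $y$ is fat, then at each point the $\Omega^m_{Ad_g(y)}$ form a
connected family of nonzero top forms on $\h$, and so their average is a
volume form on $B$. This is Weinstein's observation:
\begin{equation}\label{e:we}
\text{If $y$ is fat, then $B$ is orientable and } w(y)\neq0.
\end{equation}

The orthogonal complement $\ft^\perp\subset\fg$ is an orthogonal sum of
$r$ planes, on which $ad_y$ acts as $\alpha(y)J$, with $\alpha$ running
over the positive roots. The Pfaffian of the $2$--form
$\la y,[U,V]\ra=\la ad_yU,V\ra$ on $\ft^\perp$ is therefore, up to sign,
the product of the positive roots. This is a nonzero constant times the
polynomial $\pi(y)$ of degree $r$ in the following table, where $i<j$ and
$\Delta(y)=\prod_{i<j}(y_i-y_j)$:
$$
\begin{array}{l|l|l|l}
G&\text{positive roots}&\pi(y)&\text{sign changes}\\ \hline
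U(n)&y_i-y_j&\Delta(y)&\text{none}\\
SO(2n+1)&y_i\pm y_j,\ y_k&\sigma_n(y)\Delta(y^2)&\text{any number}\\
Sp(n)&y_i\pm y_j,\ 2y_k&\sigma_n(y)\Delta(y^2)&\text{any number}\\
SO(2n)&y_i\pm y_j&\Delta(y^2)&\text{an even number}
\end{array}
$$
Conjugation in $G$ realizes all permutations of the $y_i$, as well as the
sign changes in the last column. Hence the polynomial $w$ is invariant
under both.

\subsection{Alternants}

For a set $S=\{s_1>\dots>s_n\}\subset\N_0$, put
$A_S(x)=\det(x_i^{s_j})$ and $S!=\prod_j s_j!$. The elements of $S$ add
up to $\binom n2+k$ for some $k\in\N_0$, and then
$s_1\leq\binom n2+k-\binom{n-1}2=n+k-1$. So $S$ is the complement in
$\{0,\dots,n+k-1\}$ of $k$ numbers $\nu_1<\dots<\nu_k$, which we write as
$$
\nu_i=n-\lambda_i+i-1 .
$$
The inequalities $0\leq\nu_1<\dots<\nu_k\leq n+k-1$ say that
$n\geq\lambda_1\geq\dots\geq\lambda_k\geq0$, and the complement of the
$\nu_i$ adds up to $\binom n2+\sum\lambda_i$. Thus $S\mapsto\lambda$ is a
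bijection from the $n$--element subsets of $\N_0$ onto
$\bigcup_kK'_k$.

\begin{lemma}\label{l:det}
We have $A_S(x)=\pm\Delta(x)D_\lambda(\sigma(x))$, with a sign
independent of $x$.
\end{lemma}

\begin{proof}
Consider the linear map that assigns to a polynomial in $t$ of degree
less than $n+k$ its values at $-x_1,\dots,-x_n$ and its coefficients of
$t^{\nu_1},\dots,t^{\nu_k}$. In the basis of monomials its determinant is
$\pm A_S(x)$. Now let $f=\prod_i(t+x_i)=\sum_j\sigma_j(x)t^{n-j}$, and
pass to the basis
$$
1,\,t,\,\dots,\,t^{n-1},\ f,\,tf,\,\dots,\,t^{k-1}f .
$$
The change of basis is unitriangular, so the determinant is the same.
Since $f(-x_i)=0$, the matrix is now block triangular. The first diagonal
block is a Vandermonde matrix, with determinant $\pm\Delta(x)$. The
$(i,j)$ entry of the second is the coefficient of $t^{\nu_i}$ in
$t^{j-1}f$, which is $\sigma_{\lambda_i+j-i}(x)$.
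\end{proof}

For the set $\ell S+\e=\{\ell s+\e:s\in S\}$ we have
$A_{\ell S+\e}(x)=\sigma_n(x)^\e A_S(x^\ell)$. Moreover, since $S$ and
the $\nu_i$ are complementary, $1/(\ell S+\e)!$ is precisely the
coefficient attached to $\lambda$ in $R_k^{\ell,\e}$. When the lemma is
applied to both $x^\ell$ and $y^\ell$ the signs cancel, and we get,
degree by degree,
\begin{equation}\label{e:sum}
\sum_S\frac{A_{\ell S+\e}(y)A_{\ell S+\e}(x)}{(\ell S+\e)!}
=\sigma_n(y)^\e\Delta(y^\ell)\ \sigma_n(x)^\e\Delta(x^\ell)
\sum_{k}R_k^{\ell,\e}\big(y,\sigma(x^\ell)\big).
\end{equation}

\section{Weinstein invariants as volumes}

We first compute $w(y)$ for the four groups in the table. Here $y$ need
not be fat.

\begin{proposition}\label{p:main}
Let $G=U(n)$, $SO(2n+1)$, $Sp(n)$ or $SO(2n)$, and let $B^{2m}$ be
oriented. There is a constant $C$, depending only on $G$, such that
$$
w(y)=C\,m!\int_B\Phi_y\qquad\text{for all } y\in\ft .
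$$
\end{proposition}

\begin{proof}
Let $F=P/T$, a bundle over $B$ with fiber $G/T$ of dimension $2r$. The
$\ft$--component of $\theta$ is a connection on $T\to P\to F$. The $n$
components of its curvature define classes $x_1,\dots,x_n\in H^2(F,\R)$,
and $\omega_y=d\la\theta,y\ra$ descends to a form on $F$ representing
$\sum y_ix_i$. The pull back of $P$ to $F$ is $P\times_TG$, so its
characteristic classes can be computed with this $T$--connection. This
gives the splitting principle:
\begin{equation}\label{e:split}
c_j,\ p_j,\ e\quad\text{pull back to}\quad
\sigma_j(x),\ \sigma_j(x^2),\ \sigma_n(x).
\end{equation}

{\it The volume of $F$.} By the structure equation,
$$
\omega_y=\Omega_y+\kappa_y,\qquad
\kappa_y(X,Y)=-\la y,[\theta X,\theta Y]\ra .
$$
Both summands descend to $F$, since $T$ fixes $y$. The first annihilates
vertical vectors and the second horizontal ones. By the Pfaffian computed
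in Section 1, $\kappa_y^r/r!=a\,\pi(y)\vol$. Here $a\neq0$ depends only
on $G$, and $\vol$ is the $2r$--form that annihilates horizontal vectors
and restricts on each fiber to a fixed invariant volume form of mass one
on $G/T$. Therefore
$$
\frac{\omega_y^{m+r}}{(m+r)!}
=\frac{\Omega_y^m}{m!}\wedge\frac{\kappa_y^r}{r!}
=\frac{a}{m!}\,\pi(y)\,\Omega_y^m\wedge\vol .
$$
Orient $F$ by $B$ and $\vol$, and integrate. As a form on the tangent
space of $B$, the value of $\Omega_y$ at $\xi g\in P$ is that of
$\Omega_{Ad_g(y)}$ at $\xi$. So Fubini gives
$\int_F\Omega_y^m\wedge\vol=w(y)$. Expanding $(\sum y_ix_i)^{m+r}$ over
multi-indices $\mu\in\N_0^n$, we obtain the identity of polynomials in $y$
\begin{equation}\label{e:vol}
\frac{a}{m!}\,\pi(y)\,w(y)=\sum_{|\mu|=m+r}\frac{y^\mu}{\mu!}\,I_\mu,
\qquad I_\mu=\int_Fx^\mu .
\end{equation}

{\it Symmetry.} The left hand side of \eqref{e:vol} is antisymmetric in
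$y$, and hence $I_\mu$ is antisymmetric in $\mu$. In particular $I_\mu=0$
if $\mu$ has a repeated entry. If $\mu$ lists a set $S$ in decreasing
order, then its permutations contribute $A_S(y)I_\mu/S!$ to the sum, and
$n!\,I_\mu=\int_FA_S(x)$. With the convention that only the part of top
degree is integrated, we conclude that
\begin{equation}\label{e:alt}
\frac{a\,n!}{m!}\,\pi(y)\,w(y)=\int_F\sum_S\frac{A_S(y)A_S(x)}{S!}.
\end{equation}
For $SO(2n+1)$ and $Sp(n)$, the polynomial $\pi w$ is odd in each
variable, so by \eqref{e:vol} only sets of odd numbers contribute. For
$SO(2n)$ it is invariant under changing two signs, so only sets of even
numbers and sets of odd numbers contribute.

Discard the other sets, and apply \eqref{e:sum} with $(\ell,\e)=(1,0)$
for $U(n)$, with $(2,1)$ for $SO(2n+1)$ and $Sp(n)$, and with both
$(2,0)$ and $(2,1)$ for $SO(2n)$. By \eqref{e:split}, the part of top
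degree of the integrand is in every case $\pi(y)\pi(x)$ times the pull
back of $\Phi_y$. Integrating along the fibers first,
$$
\frac{a\,n!}{m!}\,\pi(y)\,w(y)=b\,\pi(y)\int_B\Phi_y,
\qquad b=\int_{G/T}\pi(x).
$$
The number $b$ depends only on $G$, because $\theta$ restricts to the
Maurer--Cartan form on the fibers of $P$. Both sides are polynomials in
$y$, so we may cancel $\pi(y)$, and the result holds for all $y\in\ft$,
singular or not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For the four groups above, combine \eqref{e:we} with
Proposition~\ref{p:main}. For $T^n$ the adjoint action is trivial, and
$w(y)=\int_B\Phi_y$ by definition.

For $SU(n)$, extend the bundle and the connection to $U(n)$. This keeps
the Chern classes, and $y$ stays fat since $U(n)$ is the product of
$SU(n)$ and the center. For $O(2n+1)=SO(2n+1)\times\{\pm I\}$, pass to the
$SO(2n+1)$--bundle $P/\{\pm I\}\to B$, which has the same curvature and
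the same Pontrjagin forms.

For $O(2n)$, let $\bar B$ be a component of the double cover $P/SO(2n)$
of $B$. The part of $P$ above $\bar B$ is an $SO(2n)$--bundle whose
Pontrjagin classes are pulled back from $B$. Both $y$ and $\bar y$ are fat
for it, since they are conjugate in $O(2n)$. Thus $\bar B$ is orientable,
and
\begin{equation}\label{e:pm}
w(y)\pm w(\bar y)=2C\,m!\int_{\bar B}\Phi_y^\pm .
\end{equation}
Under the proviso, $w(y)$ and $w(\bar y)$ are nonzero and of the same
sign. So $\Phi_y^+$ is nonzero on $\bar B$, and hence on $B$.
\end{proof}

\begin{remark}
The value of $C$ played no role, but it comes for free. If $B$ is a
point, then $w=1$. Hence $C=\prod_{s=0}^{n-1}(\ell s+\e)!$, where
$\pi(y)=\sigma_n(y)^\e\Delta(y^\ell)$ as in the table.
\end{remark}

\begin{remark}\label{r:o2n}
{\it The proviso for $O(2n)$.} Two vectors joined by a path of fat vectors
give $\h$ the same orientation. So the proviso holds if some $y_i=0$,
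for then $\bar y\in Ad_{SO(2n)}(y)$. It holds if $n$ is odd and $m$ is
even, for then $-\bar y\in Ad_{SO(2n)}(y)$ and
$\Omega^m_{-\bar y}=\Omega^m_{\bar y}$. It also holds if $\theta$ is fat
and $n\geq2$, for then $\ft\setminus\{0\}$ is connected. When it fails,
the two orientations are opposite over some component $\bar B$, and
\eqref{e:pm} gives $\int_{\bar B}\Phi_y^-\neq0$ instead.

This does happen. Let $P$ be the bundle of all orthonormal frames of the
round sphere $\Sph^{2n}$, with $m=n$ even and the Levi-Civita connection.
In terms of the dual frame $\eta_1,\dots,\eta_{2n}$, the form $\Omega_y$
is a nonzero constant times $\sum y_i\,\eta_{2i-1}\wedge\eta_{2i}$. Thus
$y=(1,\dots,1)$ is fat, as is well known; see \cite{re} and \cite{ktw}.
But the Pontrjagin classes of a sphere vanish, and so $\Phi_y^+=0$.
\end{remark}

\section{Two applications}

We close with Theorems 1 and 2 of \cite{fz}, in which $\theta$ is assumed
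to be fat.

\subsection{$G=T^n$}

The following bound is derived in \cite{fz} from a lemma on bilinear maps
taken from submanifold theory. The second derivative test is enough.

\begin{corollary}
If $T^n\to P\to B^{2m}$ is fat, then $b_{2i}(B)\geq n$ for
$1\leq i\leq m-1$.
\end{corollary}

\begin{proof}
Assume $m\geq2$, and write $c(y)=\sum y_jc_j$, so that
$w(y)=\int_Bc(y)^m\neq0$ for $y\neq0$. Let $u$ minimize $|w|$ on the unit
sphere of $\ft$, and orient $B$ so that $w(u)>0$. Then $w(y)-w(u)|y|^m$
has a local minimum at $u$. Differentiating twice in a direction
$v\neq0$,
$$
(m-1)\int_Bc(u)^{m-2}c(v)^2\ \geq\
w(u)\big(|v|^2+(m-2)\la u,v\ra^2\big)>0 .
$$
Hence $v\mapsto c(u)^{i-1}c(v)$ embeds $\ft$ in $H^{2i}(B,\R)$ for
$1\leq i\leq m-1$.
\end{proof}

\subsection{$G=U(2)$ and $G=SO(4)$}

Here $w$ has constant sign on the connected set $\ft\setminus\{0\}$, so
$m$ is even. The computation that follows is in essence the one in
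\cite{fz}.

\begin{corollary}
For a fat bundle with $G=U(2)$, respectively $G=SO(4)$, the polynomial
$$
\sum_{j=0}^{m/2}\tbinom{m+1}{2j+1}t^{2j}c_1^{m-2j}(c_1^2-4c_2)^j,
\quad\text{resp.}\quad
\sum_{j=0}^{m/2}\tbinom{m+2}{2j+1}t^{2j}(p_1-2e)^{m/2-j}(p_1+2e)^j,
$$
has no real root, and its coefficients of $t^0$ and $t^m$ are nonzero and
of equal sign.
\end{corollary}

\begin{proof}
The orbit of $(1,-1)$ is a round $2$--sphere. The vector $(1,1)$ is
central for $U(2)$, while for $SO(4)$ its orbit is a second $2$--sphere,
rotated independently of the first. By Archimedes' theorem, the height on
the unit $2$--sphere is uniformly distributed in $[-1,1]$. So for
$y=(1,1)+t(1,-1)$, respectively $y=(1,-1)+t(1,1)$, and $x\in\ft$, the
function $\la Ad_g(y),x\ra$ is distributed as
$$
(x_1+x_2)+ts(x_1-x_2),\quad\text{resp.}\quad s'(x_1-x_2)+ts(x_1+x_2),
$$
with $s,s'$ independent and uniform in $[-1,1]$. Now average the $m$--th
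power. For $U(2)$, the polynomials $x_1+x_2$ and $(x_1-x_2)^2$ give the
classes $c_1$ and $c_1^2-4c_2$, and for $SO(4)$ the polynomials
$(x_1\pm x_2)^2$ give $p_1\pm2e$. Thus the two sums in the statement
integrate to $(m+1)w(y)$ and $(m+1)(m+2)w(y)$. Their extreme coefficients
are positive multiples of the numbers $w(1,\pm1)$, and all claims follow
from the constant sign of $w$.
\end{proof}

\end{document}
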